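# A short proof of the Maz'ya-type characterization of Hardy weights on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Keller and Pinchover characterized, by a capacity condition, the Hardy weights of a $p$-Schrödinger operator with a sign-changing potential on a weighted graph. We prove their theorem in about one page, using only elementary calculus. The proof treats all $1<p<\infty$ at once and needs no simplified energy, dyadic decomposition or case analysis. It also gives an explicit constant, which is optimal for $p=2$ and within a factor $7$ of optimal for $1<p<2$.

## 1. The theorem

Let $1<p<\infty$ and $J(a)=|a|^{p-1}\operatorname{sgn}a$. Let $X$ be a countable set, $m:X\to(0,\infty)$ and $c:X\to\mathbb R$. Let $b:X\times X\to[0,\infty)$ be symmetric, with zero diagonal and $\sum_y b(x,y)<\infty$ for every $x$. The graph need not be locally finite.

On the space $C_c(X)$ of finitely supported real functions, put
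$$
Q(\varphi)=\frac12\sum_{x,y}b(x,y)|\varphi(x)-\varphi(y)|^p+\sum_x c(x)|\varphi(x)|^p .
$$
As in [DKP], we assume $Q\ge0$. Write
$$
Lv(x)=\sum_y b(x,y)J\big(v(x)-v(y)\big)+c(x)J\big(v(x)\big)
$$
whenever these series converge absolutely, as they do for $v\in C_c(X)$. In the notation of [DKP], $Lv=mQ'[v]$.

Fix a strictly positive *supersolution* $u$, which means that $Lu$ is defined and $Lu\ge0$ on $X$. The capacity of a finite set $K\subseteq X$ is
$$
\operatorname{Cap}_u(K)=\inf\{Q(\varphi):\varphi\in C_c(X),\ \varphi\ge u1_K\}.
$$
For $g:X\to\mathbb R$, let $\|g\|_{\mathcal H}$ and $\|g\|_{\mathcal H,u}$ be, respectively, the least constants $A,B\ge 0$ such that
$$
\sum_X m|g||\varphi|^p\le A\,Q(\varphi)\quad(\varphi\in C_c(X)),
\qquad
\sum_K m|g|u^p\le B\operatorname{Cap}_u(K)\quad(K\text{ finite}).
$$
The value is $\infty$ if no such constant exists. Section 3.1 compares this with the notation of [DKP].

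Finally, put
$$
D_p=\sup_{a\in\mathbb R}\frac{J(a+2)-J(a)}{J(a+1)-J(a)} .
$$
The quotient is continuous in $a$, and by the mean value theorem it tends to $2$ as $|a|\to\infty$. Hence $2\le D_p<\infty$. Clearly $D_2=2$.

**Theorem** ([DKP, Theorem 3.1], with an explicit constant). *For every $g:X\to\mathbb R$ and every strictly positive supersolution $u$,*
$$
\|g\|_{\mathcal H,u}\le\|g\|_{\mathcal H}\le 2D_p\,\|g\|_{\mathcal H,u}.
$$

### Previous results

For the Euclidean $p$-Laplacian, the characterization is due to Maz'ya [M, Chapter 2], with the sharp constant $p^p/(p-1)^{p-1}$. Dyda and Vähäkangas [DV] proved a fractional version. On graphs without a potential, the capacitary inequality for $p=2$, with constant $4$, is in Schlichting and Slowik [SS]; see also Hua, Münch and Wang [HMW]. Hua and Wang [HW] treat the graph $p$-Laplacian.

Sign-changing potentials were handled in the continuum by Das and Pinchover [DP], using the *simplified energy* of Pinchover, Tertikas and Tintarev [PTT]. Hou [H] extended this to the Finsler setting.

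The theorem above, with an unspecified constant $C_p$, is due to Das, Keller and Pinchover [DKP]. Theirs is the only earlier proof in this generality known to me. It has three ingredients:

1. Fischer's two-sided comparison of $Q$ with a discrete simplified energy [F, Theorem 3.1].
2. The compatibility of that energy with certain normal contractions [DKP, Lemma 2.4].
3. An estimate for dyadic cutoffs [DKP, Lemma 3.2]. It uses different cutoffs for $p\ge2$ and $p<2$, and for $p<2$ it needs an auxiliary inequality and five cases.

### What is new

We use none of these ingredients. Instead of comparing $Q$ with another energy, we differentiate $Q$ itself along a family of truncations. The derivative involves $L$ only at vertices where the truncation attains its maximum. At such vertices the potential cancels, and one pointwise inequality, (2) below, does all the work.

The reduction to an integral of capacities of level sets is Maz'ya's. Formula (4) is a discrete relative of the coarea formula in his argument. Powers of cutoff functions also occur in [DP, DKP], for $p<2$. The new step is the combination of (2) and (4).

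Section 2 contains the entire proof. Section 3 is not needed for it. There we also show that, in the presence of a potential, the constant must blow up like $1/(p-1)$ as $p\downarrow1$, unlike Maz'ya's constant.

## 2. Proof of the theorem

Write $D=D_p$. By homogeneity of $J$,
$$
J(a+2h)-J(a)\le D\,\big[J(a+h)-J(a)\big]\qquad(a\in\mathbb R,\ h\ge0). \tag{1}
$$

**Step 1: squaring at a maximum.** *If $f\in C_c(X)$, $0\le f\le1$ and $f(x)=1$, then*
$$
L(uf^2)(x)\le D\,L(uf)(x). \tag{2}
$$

Put $a_y=u(x)-u(y)$ and $h_y=u(y)(1-f(y))\ge0$. Since $uf$ and $u$ agree at $x$, the potential terms cancel in the difference
$$
L(uf)(x)-Lu(x)=\sum_y b(x,y)\big[J(a_y+h_y)-J(a_y)\big]. \tag{3}
$$
The same identity holds for $f^2$, with $h_y$ replaced by $u(y)(1-f(y)^2)\le2h_y$. Since $J$ is increasing, (1) gives
$$
L(uf^2)(x)-Lu(x)\le D\,\big[L(uf)(x)-Lu(x)\big].
$$
This implies (2), because $D\ge1$ and $Lu(x)\ge0$.

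**Step 2: differentiating in the level.** Let $0\le\psi\in C_c(X)$. For $t>0$ and $k=1,2$, put
$$
K_t=\{\psi>t\},\qquad f_t=\min(\psi/t,1),\qquad
E_k(t)=Q\big(u\min(\psi,t)^k\big)=t^{kp}Q(uf_t^k).
$$
On functions supported in $\operatorname{supp}\psi$, the functional $Q$ is a $C^1$ function of finitely many variables, and $\partial Q/\partial\varphi(x)=pL\varphi(x)$. So $E_k$ is continuous and piecewise $C^1$.

Suppose $t$ is not a value of $\psi$. The $t$-derivative of $u\min(\psi,t)^k$ is then $kt^{k-1}u1_{K_t}$. Since $L$ is homogeneous of degree $p-1$, the chain rule gives
$$
E_k'(t)=kp\,t^{kp-1}\sum_{x\in K_t}u(x)\,L(uf_t^k)(x). \tag{4}
$$
As $f_t=1$ on $K_t$, Step 1 applies to every term and yields
$$
E_2'(t)\le 2D\,t^p\,E_1'(t). \tag{5}
$$

**Step 3: integrating.** Since $uf_t^2\ge u1_{K_t}$, we have $\operatorname{Cap}_u(K_t)\le t^{-2p}E_2(t)$. Integration by parts and (5) give
$$
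\begin{aligned}
\int_0^\infty \operatorname{Cap}_u(K_t)\,pt^{p-1}\,dt
&\le\int_0^\infty pt^{-p-1}E_2(t)\,dt
=\int_0^\infty t^{-p}E_2'(t)\,dt\\
&\le2D\int_0^\infty E_1'(t)\,dt
=2D\,Q(u\psi).
\end{aligned} \tag{6}
$$
For the boundary terms in the two equalities, note that $E_k(t)$ is a constant multiple of $t^{kp}$ for small $t$, and equals $Q(u\psi^k)$ for large $t$.

**Conclusion.** Suppose $B=\|g\|_{\mathcal H,u}<\infty$. Given $\varphi\in C_c(X)$, take $\psi=|\varphi|/u$. The layer-cake formula and (6) give
$$
\sum_X m|g||\varphi|^p
=\int_0^\infty\Big(\sum_{K_t}m|g|u^p\Big)pt^{p-1}\,dt
\le 2DB\,Q(|\varphi|)\le2DB\,Q(\varphi).
$$
The last step uses $\big||r|-|s|\big|\le|r-s|$. Hence $\|g\|_{\mathcal H}\le2D\|g\|_{\mathcal H,u}$.

Conversely, suppose $A=\|g\|_{\mathcal H}<\infty$. Every $\varphi\in C_c(X)$ with $\varphi\ge u1_K$ satisfies
$$
\sum_Km|g|u^p\le\sum_Xm|g||\varphi|^p\le A\,Q(\varphi).
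$$
Taking the infimum over $\varphi$ gives $\|g\|_{\mathcal H,u}\le\|g\|_{\mathcal H}$. $\qquad\blacksquare$

## 3. Complements

Integrating (4) with $k=1$ gives, for $0\le\psi\in C_c(X)$,
$$
Q(u\psi)=\int_0^\infty\sum_{x\in K_t}u(x)L(uf_t)(x)\;pt^{p-1}\,dt. \tag{7}
$$
Every term on the right of (3) is nonnegative, so $L(uf_t)\ge Lu\ge0$ on $K_t$. In particular, (7) contains the well-known Picone inequality
$$
Q(u\psi)\ge\sum_X\psi^p\,u\,Lu. \tag{8}
$$

### 3.1. Zero denominators

In [DKP] the graph is connected, and the two norms are written as suprema of quotients over nonzero denominators. The proof there uses them as least constants, as we do. To compare the two readings, we check that on a connected graph the capacities of nonempty finite sets are either all positive or all zero.

Let $b(x,y)>0$ and $0\le\psi\in C_c(X)$. If $\psi(x)>4\psi(y)$, then $x\in K_t$ and $f_t(y)\le\frac12$ whenever $\psi(x)/2<t<\psi(x)$. By (3) and (7), $Q(u\psi)\ge\kappa_{xy}\psi(x)^p$ with $\kappa_{xy}>0$ independent of $\psi$. So in all cases
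$$
\psi(x)\le4\psi(y)+\big(Q(u\psi)/\kappa_{xy}\big)^{1/p}.
$$

Now suppose that a finite set containing a vertex $o$ has capacity zero. Choose $0\le\psi_n\in C_c(X)$ with $\psi_n(o)\ge1$ and $Q(u\psi_n)\to0$. By the last inequality and connectedness, $\liminf_n\psi_n>0$ at every vertex. For any finite $K$, a fixed multiple of $u\psi_n$ therefore eventually dominates $u1_K$. Thus $\operatorname{Cap}_u(K)=0$.

If all the capacities are positive, then $Q(\varphi)>0$ for $\varphi\ne0$, and the suprema equal our least constants. If all are zero, then $Q$ is critical and the supremum for $\|g\|_{\mathcal H,u}$ is over the empty set. It must then be read as a least constant, and both norms are infinite for $g\neq0$.

### 3.2. The size of the constant

Let $C_p^*$ be the least constant such that $\|g\|_{\mathcal H}\le C_p^*\|g\|_{\mathcal H,u}$ for all data as in Section 1.

**Proposition.** *We have $C_2^*=2D_2=4$. Moreover,*
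$$
\frac{2p}{p-1}\le C_p^*\le 2D_p\le\frac{14}{p-1}\quad(1<p\le2),
\qquad\qquad
C_p^*\le8p\quad(p\ge2).
$$

For $1<p<2$ we have $p^p/(p-1)^{p-1}<4<2p/(p-1)$. In this range, therefore, the theorem is false with Maz'ya's constant.

*Proof. Lower bound.* Take $X=\mathbb Z$ with unit weights on nearest-neighbour edges, and $m=g=1$. For $0<\rho<1$, put
$$
u(n)=\rho^n,\qquad c\equiv(1-\rho)^{p-1}(\rho^{1-p}-1)>0 .
$$
Then $Lu=0$. Testing with indicators of long intervals gives $\|g\|_{\mathcal H}\ge1/c$.

The function $v(n)=\rho^{|n|}$ satisfies $Lv=0$ off $0$, and $Lv(0)=2(1-\rho)^{p-1}+c$. Applying (8) to $v$ and its translates gives
$$
Q(\varphi)\ge2(1-\rho)^{p-1}\varphi(n)^p\qquad(0\le\varphi\in C_c(\mathbb Z),\ n\in\mathbb Z).
$$
Hence, for a finite set $K$ with least element $n$,
$$
\operatorname{Cap}_u(K)\ge2(1-\rho)^{p-1}\rho^{np},\qquad \sum_Ku^p\le\frac{\rho^{np}}{1-\rho^p}.
$$
It follows that
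$$
C_p^*\ge\frac{2(1-\rho^p)}{\rho^{1-p}-1}\longrightarrow\frac{2p}{p-1}\qquad(\rho\uparrow1).
$$
Together with the theorem, this also gives $C_2^*=4$.

*Upper bounds.* Put $M=M(a)=\max(|a|,|a+1|)\ge\frac12$. Since $J$ is odd,
$$
\delta(a):=J(a+1)-J(a)=M^{p-1}-J(M-1).
$$

Let $p\le2$. Integrating $J'$ gives $\delta(a)\ge(p-1)M^{p-2}$. We also have $\delta(a)\le2M^{p-2}$. For $M\ge1$ this follows from $J(M-1)\ge(M-1)M^{p-2}$, and for $M<1$ from $\delta(a)\le2M^{p-1}$. Since $M(a)\le M(a+1)+1\le3M(a+1)$, we obtain
$$
D_p=1+\sup_a\frac{\delta(a+1)}{\delta(a)}\le1+\frac{2\cdot3^{2-p}}{p-1}\le\frac7{p-1}.
$$

Let $p\ge2$. Repeat Section 2 with an exponent $\gamma>1$ in place of $2$, using $1-f^\gamma\le\gamma(1-f)$. Then (5) becomes $E_\gamma'(t)\le\gamma D(\gamma)t^{(\gamma-1)p}E_1'(t)$, where
$$
D(\gamma)=\sup_a\frac{J(a+\gamma)-J(a)}{\delta(a)}.
$$
The integration by parts contributes a factor $1/(\gamma-1)$, so $C_p^*\le\gamma D(\gamma)/(\gamma-1)$.

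Now $\delta(a)\ge\frac12M^{p-2}$. For $M\ge1$ this follows from $J(M-1)\le(M-1)M^{p-2}$, and for $M<1$ from $\delta(a)\ge M^{p-1}$. Take $\gamma=1+\varepsilon$ with $\varepsilon=1/(2p-2)$. By the mean value theorem,
$$
J(a+\gamma)-J(a+1)\le\tfrac12(M+\varepsilon)^{p-2}\le\tfrac12(1+2\varepsilon)^{p-2}M^{p-2}\le e\,\delta(a).
$$
Thus $D(\gamma)\le1+e$, and $C_p^*\le(2p-1)(1+e)\le8p$. $\qquad\blacksquare$
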